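\documentclass[10pt]{amsart}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counting pairs of saddle connections along horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Fairchild and Masur proved that on almost every translation surface
the number of pairs of saddle connections of length at most $R$ and bounded
cross product is asymptotic to $cR^2$. We give a short proof. The number of
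pairs whose longer vector lies in a long trapezoid is an ergodic sum for a
single unipotent matrix, and its average over rotations is given exactly by an
integral of the counting function. Beyond the integrability of Siegel--Veech
transforms, which the original proof also takes as an input, we use only the
classical ergodic theorems of Birkhoff, Wiener and Moore.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph*{\bf Translation surfaces and holonomy}
Let $\om$ be a translation surface, that is, a non-zero holomorphic one-form on
a compact Riemann surface. Its \emph{saddle connections} are the oriented flat
geodesic segments that meet the zeros of $\om$ exactly at their endpoints.
Integrating $\om$ along them produces the set $\La_\om\subset\C\setminus\{0\}$
of \emph{holonomy vectors}. For every $R$ the number
$$N(\om,R)=\#\{z\in\La_\om:|z|\le R\}$$
is finite.

\paragraph*{\bf Pairs}
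Write $z\wedge w=\im(\bar z w)$, and call $|z\wedge w|$ the \emph{virtual area}
of the pair $(z,w)$. Throughout, $A>0$ is fixed, and
$$D_A=\{(z,w)\in\C^2:|w|\le|z|,\ |z\wedge w|\le A\},\qquad
N_A(\om,R)=\#\{(z,w)\in\La_\om^2\cap D_A:|z|\le R\}.$$

\paragraph*{\bf Main theorem}
Let $\hh$ be a connected component of a stratum of area one translation
surfaces, and let $\mu$ be its Masur--Veech probability measure. Our purpose is
to give a simple proof of the following theorem of Athreya, Fairchild and
Masur~\cite[Theorem 1.1]{AFM}.

\begin{Theorem}\label{thm:main}
There is a finite constant $c_A$, depending only on $A$ and $\hh$, such that
$$\lim_{R\to\infty}\frac{N_A(\om,R)}{R^2}=c_A
\qquad\text{for $\mu$-almost every }\om\in\hh .$$
\end{Theorem}

\subsection{History and prior results}
For single saddle connections, quadratic bounds on $N(\om,R)$ are due to
Masur~\cite{Ma88,Ma90}, asymptotics in $L^1$ to Veech~\cite{Ve98}, and almost
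sure asymptotics to Eskin--Masur~\cite{EM}. Eskin and Masur approximate the
count by averages over large circles in $\hh$, and apply an ergodic theorem of
Nevo~\cite{Nevo}. The proof of Theorem~\ref{thm:main} in~\cite{AFM} adapts this
method to pairs. It requires approximation by $K$-finite functions, an almost
sure quadratic upper bound, and estimates for four error terms, obtained from
volume bounds in the thick and thin parts of $\hh$. Following the same plan,
Bonnafoux~\cite{Bo} treated all ergodic $SL(2,\R)$-invariant measures and
obtained a power saving. Recently Gottlieb Fenves~\cite{GF} computed the
constants for Veech surfaces and for certain loci of torus covers.

\subsection{The $SL(2,\R)$-action and integrability}
The group $SL(2,\R)$ acts $\R$-linearly on $\C$, preserving $z\wedge w$. It
also acts on $\hh$, preserving $\mu$ and ergodically~\cite{Ma82,Ve82}, and
$$\La_{g\om}=g\La_\om .$$
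For a Borel set $E\subset\C^2$, the function $\om\mapsto\#(\La_\om^2\cap E)$ is
Borel. The only further fact we need about translation surfaces is the
integrability theorem of Athreya--Cheung--Masur, on which~\cite{AFM} also
rests. It concerns a disc of fixed radius.

\begin{Theorem}[{\cite[Theorem 3.4]{ACM}}]\label{thm:ACM}
There is $p>1$ such that $N(\,\cdot\,,L)^2\in L^p(\hh,\mu)$ for every $L>0$.
\end{Theorem}

\subsection{Strategy of proof}
We use only the rotations $r_\theta z=e^{i\theta}z$ and the shear
$$u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad u(x+iy)=(x+y)+iy .$$
The images under $u^0,\dots,u^{n-1}$ of one small trapezoid tile a long
trapezoid $\T_n$. So the number $S_n(\om)$ of pairs in $\La_\om^2\cap D_A$ with
$z\in\T_n$ is a sum along a horocycle orbit, and Birkhoff's theorem will show
that it grows linearly in $n$. Wiener's maximal inequality lets us average this
statement over rotations. Since $D_A$ is rotation invariant, the average can be
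written exactly in terms of $N_A(\om,\cdot)$, and monotonicity in $R$ finishes
the proof.

\paragraph*{\bf Sources of the ideas}
Applying Birkhoff's theorem along horocycles and then averaging over rotations
is the \emph{method of rotations} of Bowen--Nevo~\cite{BN}, who use it to prove
ergodic theorems for rank one groups. We borrow their idea but do not need
their theorems. Trapezoids as test regions come from~\cite{EM}. The link
between vectors in a strip and horocycle orbits is familiar from work on slope
gaps~\cite{AC,ACL}.

The point of the present argument is that $D_A$ is never approximated. The
condition $|w|\le|z|$ is not invariant under $u$, so the function being summed
along the orbit varies with time. However, it converges pointwise, and by a
classical lemma of Maker~\cite{Maker} that is enough. There are therefore no
boundary terms to estimate, and we need neither Nevo's theorem nor any result
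of~\cite{AFM}.

\subsection{Organization of the paper}
The ergodic theory is recalled in \S\ref{sec:ergodic}. In
\S\ref{sec:trapezoid} we define $S_n$, state two propositions and a Tauberian
lemma, and deduce Theorem~\ref{thm:main}. The propositions are proved in
\S\ref{sec:averages} and the lemma in \S\ref{sec:tauberian}.

\section{Ergodic theorems}\label{sec:ergodic}

\paragraph*{\bf Moore's theorem}
In an ergodic probability preserving action of $SL(2,\R)$, every closed
non-compact subgroup acts ergodically (see~\cite[Theorem 2.2.15]{Zimmer}).
Taking the subgroup generated by $u$, we see that the map
$$\tau:\hh\to\hh,\qquad\tau\om=u^{-1}\om,$$
is ergodic for $\mu$.

\paragraph*{\bf The theorems of Birkhoff and Wiener}
For $f\in L^1(\mu)$, the averages $\frac1n\sum_{k=0}^{n-1}f\circ\tau^k$
converge almost everywhere to $\int f\,d\mu$, by Birkhoff's theorem. If
$f\in L^p(\mu)$ with $p>1$, then their supremum over $n\ge1$ lies in
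$L^p(\mu)$, by Wiener's maximal inequality~\cite{Wiener}.

\begin{lemma}[Maker~\cite{Maker}]\label{lem:maker}
Let $F_k$ be measurable functions with $0\le F_k\le\Phi\in L^1(\mu)$ and
$F_k\to F$ pointwise. Then
$\frac1n\sum_{k=0}^{n-1}F_k\circ\tau^k\to\int F\,d\mu$ almost everywhere.
\end{lemma}

\begin{proof}
Put $E_m=\sup_{k\ge m}|F_k-F|\le\Phi$. For each $m$, Birkhoff's theorem applied
to $E_m$ gives
$$\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}|F_k-F|\circ\tau^k\le\int E_m\,d\mu$$
almost everywhere. The right side tends to $0$ as $m\to\infty$, by dominated
convergence. Now apply Birkhoff's theorem to $F$.
\end{proof}

\section{Trapezoid counts and their properties}\label{sec:trapezoid}

For integers $n\ge1$ and real $s\ge0$, set
$$\T_n=\{x+iy:1<y\le2,\ 0\le x<ny\},\qquad \rho(s)=\sqrt{1+s^2},$$
$$S_n(\om)=\#\{(z,w)\in\La_\om^2\cap D_A:z\in\T_n\}.$$
Our first proposition relates $S_n$ to the counting function, and the second
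describes its growth.

\begin{Prop}\label{prop:circle}
For every $\om\in\hh$ and every $n\ge1$,
$$\int_0^{2\pi}S_n(r_\theta\om)\,d\theta
=\int_0^n\frac{N_A(\om,2\rho(s))-N_A(\om,\rho(s))}{\rho(s)^2}\,ds .$$
\end{Prop}

\begin{Prop}\label{prop:horocycle}
There is a finite constant $a=a(A,\hh)$ such that $S_n/n\to a$ almost
everywhere. Moreover, $S^*=\sup_{n\ge1}S_n/n$ belongs to $L^1(\mu)$.
\end{Prop}

\noindent The integral in $s$ is removed by an elementary lemma.

\begin{lemma}\label{lem:tauberian}
Let $M:[1,\infty)\to[0,\infty)$ be nondecreasing, and put
$$q(s)=\frac{M(2\rho(s))-M(\rho(s))}{\rho(s)^2}.$$
If $\frac1n\int_0^nq(s)\,ds\to b<\infty$ as $n\to\infty$ through the integers,
then $M(R)/R^2\to b/3$ as $R\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $r_\theta$ preserves $\mu$. By Proposition~\ref{prop:horocycle} and
Fubini's theorem, almost every $\om$ therefore has two properties:
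$$\frac{S_n(r_\theta\om)}{n}\to a\ \text{ for almost every }\theta,
\qquad\text{and}\qquad\int_0^{2\pi}S^*(r_\theta\om)\,d\theta<\infty .$$
For such $\om$, dominated convergence on the circle gives
$$\frac1n\int_0^{2\pi}S_n(r_\theta\om)\,d\theta\to2\pi a .$$
By Proposition~\ref{prop:circle}, this is the hypothesis of
Lemma~\ref{lem:tauberian} with $M=N_A(\om,\cdot)$ and $b=2\pi a$. Hence
$N_A(\om,R)/R^2$ converges to $c_A=2\pi a/3$.
\end{proof}

\section{Circle averages and horocycle sums}\label{sec:averages}

\subsection{Proof of Proposition~\ref{prop:circle}}
Since $D_A$ is rotation invariant, $S_n(r_\theta\om)$ is the number of pairs
$(z,w)\in\La_\om^2\cap D_A$ with $r_\theta z\in\T_n$. Fix such a $z\in\La_\om$
and write $r_\theta z=|z|e^{i\varphi}=x+iy$. Only $\varphi\in(0,\pi)$ can give a
point of $\T_n$. On that interval substitute $s=\cot\varphi$, so that
$$x/y=s,\qquad y=|z|/\rho(s),\qquad|d\theta|=|d\varphi|=ds/\rho(s)^2 .$$
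Thus $r_\theta z\in\T_n$ exactly when $0\le s<n$ and $\rho(s)<|z|\le2\rho(s)$,
and the set of these $\theta$ has measure
$$\int_0^n\mathbf 1_{\{\rho(s)<|z|\le2\rho(s)\}}\,\frac{ds}{\rho(s)^2}.$$
Summing over all $(z,w)\in\La_\om^2\cap D_A$ proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:horocycle}}
For $k\ge0$ define
$$F_k(\om)=\#\{(z,w)\in\La_\om^2:z\in\T_1,\ (u^kz,u^kw)\in D_A\}.$$
As $\La_{\tau^k\om}=u^{-k}\La_\om$, the number $F_k(\tau^k\om)$ counts the
pairs in $\La_\om^2\cap D_A$ whose first entry lies in $u^k\T_1$. The shear
fixes $y$ and adds $1$ to $x/y$, so $\T_n$ is the disjoint union of the sets
$u^k\T_1$ with $0\le k<n$. Therefore
\begin{equation}\label{eq:sum}
S_n=\sum_{k=0}^{n-1}F_k\circ\tau^k .
\end{equation}

\paragraph*{\bf Domination}
We claim that every pair $(z,w)$ counted by $F_k$ has $|z|,|w|\le L$, where
$L=4+3A$. Write $z=x+iy$, so that $0\le x<y\le2$ and $|z|<4$. Put $Z=u^kz$ and
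$W=u^kw$. Then $\im Z=y$ and $\im W=\im w$, and in particular $|Z|>1$. Write
$W=(\alpha+i\beta)Z$ with $\alpha,\beta\in\R$. Since $(Z,W)\in D_A$, we have
$|\alpha|\le1$ and $|\beta||Z|^2=|Z\wedge W|\le A$. Hence
$$|\im w|=|\alpha y+\beta\re Z|\le 2+A/|Z|\le2+A .$$
Next, $|x\im w-y\re w|=|z\wedge w|=|Z\wedge W|\le A$. Dividing by $y>1$ gives
$$|\re w|\le A+|\im w|\le2+2A .$$
This proves the claim. By Theorem~\ref{thm:ACM} it follows that, for all $k$,
\begin{equation}\label{eq:dom}
0\le F_k\le\Phi:=N(\,\cdot\,,L)^2\in L^p(\mu).
\end{equation}

\paragraph*{\bf Convergence}
Fix $\om$. By the claim, the pairs counted by all the $F_k(\om)$ come from one
finite set. For each pair in that set, $u^kz\wedge u^kw$ does not depend on
$k$, while $|u^kz|^2-|u^kw|^2$ is a polynomial in $k$. A polynomial is either
nonnegative for all large $k$ or negative for all large $k$. So $F_k(\om)$ is
eventually constant; call its final value $F(\om)$.

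\paragraph*{\bf Conclusion}
By \eqref{eq:sum}, \eqref{eq:dom} and Lemma~\ref{lem:maker}, $S_n/n$ converges
almost everywhere to $a=\int F\,d\mu<\infty$. Also
$S^*\le\sup_n\frac1n\sum_{k=0}^{n-1}\Phi\circ\tau^k$, and the right side lies
in $L^p(\mu)\subset L^1(\mu)$ by Wiener's inequality. \qed

\section{The Tauberian lemma}\label{sec:tauberian}

\begin{proof}[Proof of Lemma~\ref{lem:tauberian}]
Since $q\ge0$, we have $\int_0^tq(s)\,ds=bt+o(t)$ as $t\to\infty$ through the
reals. Fix $1<\lambda<2$. The set of $s\ge0$ with $R\le\rho(s)\le\lambda R$ is
an interval with endpoints $R+o(R)$ and $\lambda R+o(R)$, so the mean of $q$
over it is $b+o(1)$ as $R\to\infty$. On this interval, monotonicity gives
$$\frac{M(2R)-M(\lambda R)}{\lambda^2R^2}\le q(s)\le\frac{M(2\lambda R)-M(R)}{R^2}.$$
Taking means and writing $m(R)=M(R)/R^2$, we obtain
\begin{equation}\label{eq:recursion}
m(2R)\le\frac{\lambda^2}{4}\bigl(m(\lambda R)+b+o(1)\bigr),\qquad
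4\lambda^2\,m(2\lambda R)\ge m(R)+b+o(1).
\end{equation}
Let $m^*(R)=\sup_{[1,R]}m$, which is finite. By the first inequality there is a
constant $C$ with $m^*(R)\le\frac{\lambda^2}{4}m^*(R)+C$ for all $R\ge1$. As
$\lambda<2$, it follows that $m$ is bounded. Let $U$ and $V$ be its upper and
lower limits at infinity. Then \eqref{eq:recursion} gives
$4U\le\lambda^2(U+b)$ and $4\lambda^2V\ge V+b$. Letting $\lambda$ decrease to
$1$, we get $3U\le b\le3V$. Hence $U=V=b/3$.
\end{proof}

\noindent This completes the proof of Theorem~\ref{thm:main}. We end with two
remarks.

\begin{rmk}[The constant]
The coefficient of $k^2$ in $|u^kz|^2-|u^kw|^2$ is $(\im z)^2-(\im w)^2$, and
the polynomial vanishes identically if $w=\pm z$. For a given $\om$, only
countably many rotations $r_\theta\om$ have holonomy vectors $w\ne\pm z$ with
$|\im w|=|\im z|$. By Fubini's theorem almost every surface has no such pair.
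This identifies $F$ almost everywhere, and gives
$$c_A=\frac{2\pi}{3}\int_\hh\#\{(z,w)\in\La_\om^2:z\in\T_1,\
|\im w|\le\im z,\ |z\wedge w|\le A\}\,d\mu(\om).$$
\end{rmk}

\begin{rmk}[Other measures]
The proof applies verbatim to any ergodic $SL(2,\R)$-invariant probability
measure on $\hh$ for which Theorem~\ref{thm:ACM} holds. By
\cite[Theorem 1.4]{Bo} it holds for all of them. We thus recover Bonnafoux's
extension of Theorem~\ref{thm:main}, though not his error term.
\end{rmk}

\end{document}
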